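\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}

\begin{document}
\title[Iwasawa's formula for branched towers of graphs]{A short proof of Iwasawa's formula for branched $\mathbb{Z}_{p}$-towers of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
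Gambheera and Valli\`eres proved that the $p$-part of the number of spanning trees in a branched $\Zp$-tower of finite connected graphs obeys Iwasawa's growth law, and they determined the characteristic ideal of the associated Iwasawa module. We deduce both results from one index computation comparing two consecutive layers. The proof uses no structure theorem for Iwasawa modules, no $L$-functions and no decomposition over characters. It gives the growth law at every layer $n$ with $p^{n}(p-1)>\lambda$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
Fix a prime $p$. By a theorem of Iwasawa \cite{Iw}, the exponent of $p$ in the class number of the $n$th layer of a $\Zp$-extension of a number field has the form $\mu p^{n}+\lambda n+\nu$ for all large $n$. The same law governs the number $\kappa(X_{n})$ of spanning trees in a $\Zp$-tower of finite connected graphs
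\begin{equation}\label{tower}
X=X_{0}\leftarrow X_{1}\leftarrow X_{2}\leftarrow\cdots.
\end{equation}
For unramified towers, this was shown with Ihara $L$-functions by Valli\`eres and by McGown and Valli\`eres \cite{Va,MV}, and with Iwasawa modules by Gonet \cite{Go}; see also \cite{KlM} and \cite[\S 8.1]{Ka24}. The relevant module is the inverse limit $\Pic^{0}_{\Lambda}$ of the Sylow $p$-subgroups of the groups $\Pic^{0}(X_{n})$, viewed over the Iwasawa algebra $\Lambda=\Zp[[T]]$.

Gambheera and Valli\`eres \cite{GV24} introduced branched towers and proved the two theorems below \cite[Theorems 5.6, 5.9 and 6.1]{GV24}, the first one for $n$ beyond an unspecified bound. Our purpose is to give a simpler proof of both. The explicit range for $n$ is a by-product.

\begin{lthm}[Theorems \ref{growth} and \ref{mainconj}]\label{A}
Let \eqref{tower} be a branched $\Zp$-tower of finite connected graphs, constructed from a voltage assignment as in Section \ref{towers}. The $\Lambda$-module $\Pic^{0}_{\Lambda}$ is finitely generated and torsion. If $\mu$ and $\lambda$ are its Iwasawa invariants, then there is an integer $\nu$ such that
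$$\ord_{p}(\kappa(X_{n}))=\mu p^{n}+\lambda n+\nu$$
for every $n\ge 0$ satisfying $p^{n}(p-1)>\lambda$.
\end{lthm}

\begin{lthm}[Theorem \ref{mainconj}]\label{B}
For such a tower, the explicit operator $\Delta$ of \eqref{delta} satisfies
$$\cha_{\Lambda}(\Pic^{0}_{\Lambda})\cdot(T)=(\det\Delta).$$
\end{lthm}

The earlier proofs of Theorem \ref{A} known to us follow two routes. In \cite{GV24}, the finite layers are written as quotients $\Pic^{0}_{\Lambda}/J_{n}$, and Iwasawa's general growth theorem for $\Lambda$-modules \cite[\S 13.3]{Wa} is applied to one of the submodules $J_{n}$. That theorem rests on the classification of $\Lambda$-modules up to pseudo-isomorphism, on a count for each elementary module, and on the stabilization of the finite error terms. The second route expresses $\kappa(X_{n})$ through the characters of the Galois group. This is done in \cite{GV25} by developing Ihara $L$-functions for branched covers. It is done by Kataoka \cite{Ka26}, for $\Zp^{d}$-towers, by means of the pull-back of divisors. On this route one must keep track of the ramification in the product over characters, and then match the outcome with a separate computation of the Iwasawa module. Kundu and M\"uller have also studied branched towers, both for $\Zp^{d}$ \cite{KuM24} and combinatorially \cite{KuM25}.

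We compute only the ratio of two consecutive layers. Once the ramification has set in, one has $J_{n}=\Phi_{n}J_{n-1}$, where $\Phi_{n}$ is the $p^{n}$th cyclotomic polynomial in $1+T$. Multiplication by $\Phi_{n}$ turns out to be injective, so $J_{n-1}$ cancels from the ratio and nothing needs to be known about its structure. What remains is the cokernel of the square matrix $\Delta$ over the discrete valuation ring $\Lambda/\Phi_{n}\Lambda$, whose order is given by a determinant. This computation (Proposition \ref{step}) replaces both the general growth theorem and the product over characters. It makes no distinction between ramified and unramified vertices, and it also shows that $\Pic^{0}_{\Lambda}$ is torsion. The only result from graph theory that we use is Kirchhoff's theorem.

The steps surrounding Proposition \ref{step} are known, and we reprove them. Lemma \ref{relations} and Corollary \ref{limit} are a rearrangement of \cite[Corollary 4.7, Theorem 5.4 and Corollary 5.5]{GV24}; see also \cite[\S 3]{KaKida}. Characteristic ideals are handled through lengths, as in \cite[Chapitre VII, \S 4]{Bo} and \cite[\S 2.2]{Ka26}. The evaluation of a power series at roots of unity in Theorem \ref{growth} is classical (compare \cite[Theorem 7.14]{Wa}). Finally, the general idea of measuring growth one layer at a time is familiar from Kobayashi's work on elliptic curves \cite[\S 10]{Ko}.

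Section \ref{prelim} fixes notation and lists the standard facts we need, and Section \ref{towers} recalls the towers and the operator $\Delta$. The whole proof is in Section \ref{iwasawa}. In Section \ref{examples}, we return to the examples of \cite{GV24}.

\section{Preliminaries}\label{prelim}
\subsection{Graphs and their Picard groups}
A finite graph $X$ has a finite set $V_{X}$ of vertices and a finite set $\mathbf{E}_{X}$ of directed edges. Each edge $e$ has an origin $o(e)$, a terminus $t(e)$, and an inverse $\bar e\neq e$ running the other way. Loops and multiple edges are allowed. The Laplacian acts on the free abelian group $\Div(X)$ on $V_{X}$ by
$$\mathcal{L}_{X}(v)=\sum_{o(e)=v}\bigl(v-t(e)\bigr).$$
Its cokernel is $\Pic(X)$. Sending every vertex to $1$ defines the degree $\Pic(X)\to\Z$, whose kernel is $\Pic^{0}(X)$. Kirchhoff's theorem (see \cite{CP}) says that if $X$ is connected, then $\Pic^{0}(X)$ is finite of order $\kappa(X)$. A subscript $p$ on these groups denotes the tensor product with $\Zp$. Thus $\Pic^{0}_{p}(X)$ is the kernel of the degree $\Pic_{p}(X)\to\Zp$, and for connected $X$ we have
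\begin{equation}\label{kirchhoff}
|\Pic^{0}_{p}(X)|=p^{\ord_{p}(\kappa(X))}.
\end{equation}

\subsection{The Iwasawa algebra}
Let $\Gamma\simeq\Zp$ be a multiplicative group with topological generator $\gamma$, and put $\Gamma_{n}=\Gamma/\Gamma^{p^{n}}$. We identify $\Lambda=\varprojlim\Zp[\Gamma_{n}]$ with $\Zp[[T]]$ by $\gamma=1+T$. This is a noetherian local unique factorization domain with maximal ideal $\mathfrak{m}=(p,T)$. A finitely generated $\Lambda$-module is compact and Hausdorff in the $\mathfrak{m}$-adic topology, and its submodules are closed. Put
$$\omega_{n}=\gamma^{p^{n}}-1\quad(n\ge0),\qquad \Phi_{n}=\omega_{n}/\omega_{n-1}\quad(n\ge1).$$
Then $\Lambda/\omega_{n}\Lambda=\Zp[\Gamma_{n}]$. The constant term of $\Phi_{n}$ is $p$, so $\Phi_{n}\in\mathfrak{m}$. Let $\zeta_{n}$ be a primitive $p^{n}$th root of unity and $\pi_{n}=\zeta_{n}-1$. Evaluation at $T=\pi_{n}$ identifies $\Lambda/\Phi_{n}\Lambda$ with $\Zp[\zeta_{n}]$. This is a discrete valuation ring with uniformizer $\pi_{n}$ and residue field $\mathbb{F}_{p}$, in which
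$$\ord_{\pi_{n}}(p)=p^{n}-p^{n-1}.$$

\subsection{Characteristic ideals}
For $0\ne g\in\Lambda$, let $p^{\mu(g)}$ be the largest power of $p$ dividing $g$, and let $\lambda(g)$ be the order of vanishing at $T=0$ of the image of $p^{-\mu(g)}g$ in $\mathbb{F}_{p}[[T]]$. Both invariants are additive in products, and
\begin{equation}\label{shape}
g=p^{\mu(g)}\bigl(T^{\lambda(g)}u+ph\bigr)\quad\text{for some }u\in\Lambda^{\times},\ h\in\Lambda.
\end{equation}
The characteristic ideal of a finitely generated torsion $\Lambda$-module $N$ is
$$\cha_{\Lambda}(N)=\prod_{\mathfrak{p}}\mathfrak{p}^{\operatorname{length}(N_{\mathfrak{p}})},$$
where $\mathfrak{p}$ runs over the primes of height one and the length is taken over the discrete valuation ring $\Lambda_{\mathfrak{p}}$. This ideal is principal, and it is multiplicative in short exact sequences since length is additive. The invariants $\mu(N)$ and $\lambda(N)$ are those of a generator. These definitions agree with the ones by elementary modules used in \cite{GV24}, because a pseudo-isomorphism becomes an isomorphism at each $\mathfrak{p}$.

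\begin{lemma}\label{smith}
Let $A$ be a square matrix over a discrete valuation ring with uniformizer $\pi$. The cokernel of $A$ has length $\ord_{\pi}(\det A)$. In particular, this length is finite if and only if $\det A\neq0$.
\end{lemma}
\begin{proof}
Invertible row and column operations change neither quantity and make $A$ diagonal, in which case the claim is clear.
\end{proof}

\section{Branched \texorpdfstring{$\Zp$}{Zp}-towers from voltage assignments}\label{towers}
\subsection{The construction}
We recall the towers of \cite[\S 4]{GV24}. Let $X$ be a finite connected graph, and let $\alpha:\mathbf{E}_{X}\to\Gamma$ be a voltage assignment, that is, a map with $\alpha(\bar e)=\alpha(e)^{-1}$. Choose a closed subgroup $I_{v}\le\Gamma$ for each vertex $v$. If $I_{v}\ne1$, we call $v$ ramified and write $I_{v}=\Gamma^{p^{k_{v}}}$. Otherwise we put $k_{v}=\infty$. Let $k$ be the largest finite $k_{v}$, or $0$ if there is none.

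Write $n\wedge k_{v}=\min(n,k_{v})$, so that the quotient of $\Gamma_{n}$ by the image of $I_{v}$ is $\Gamma_{n\wedge k_{v}}$. The graph $X_{n}$ is given by
$$V_{X_{n}}=\bigsqcup_{v\in V_{X}}\{v\}\times\Gamma_{n\wedge k_{v}},\qquad \mathbf{E}_{X_{n}}=\mathbf{E}_{X}\times\Gamma_{n}.$$
The edge $(e,\sigma)$ runs from $(o(e),\sigma)$ to $(t(e),\sigma\alpha(e))$ and has inverse $(\bar e,\sigma\alpha(e))$, each second coordinate being read in the appropriate quotient of $\Gamma$. Reducing second coordinates gives the maps in \eqref{tower}. As in \cite{GV24}, \emph{every $X_{n}$ is assumed to be connected}.

The group $\Gamma_{n}$ acts on $X_{n}$ by multiplication on second coordinates. Hence $\Div_{p}(X_{n})$ is a $\Lambda$-module and $\mathcal{L}_{X_{n}}$ is $\Lambda$-linear. We put
$$\Pic_{\Lambda}=\varprojlim_{n}\Pic_{p}(X_{n}),\qquad \Pic^{0}_{\Lambda}=\varprojlim_{n}\Pic^{0}_{p}(X_{n}),$$
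where the transition maps send the class of a vertex to the class of its image. (Lemma \ref{relations} shows in passing that they are well defined.)

\subsection{The operator \texorpdfstring{$\Delta$}{Delta}}
Let $F$ be the free $\Lambda$-module on $V_{X}$. Define endomorphisms $L$ and $\Delta$ of $F$ by
\begin{equation}\label{delta}
L(v)=\sum_{o(e)=v}\bigl(v-\alpha(e)\,t(e)\bigr),\qquad
\Delta(v)=\begin{cases}L(v)&\text{if $v$ is unramified,}\\ \omega_{k_{v}}v&\text{if $v$ is ramified.}\end{cases}
\end{equation}
This $\Delta$ is the operator of \cite[\S 5.2]{GV24}. Writing each $\alpha(e)$ as a $p$-adic power of $1+T$ gives its matrix, which is denoted by $D-B(T)$ in \cite[\S 6]{GV24}. Put
$$f=\det\Delta\in\Lambda.$$
Then $\omega_{k}$ divides $f$. Indeed, if some vertex is ramified, then $\omega_{k}$ divides a column of $\Delta$. If none is, then $\omega_{k}=T$, and each column sums to zero modulo $T$. In particular $g=f/T$ lies in $\Lambda$.

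\section{Iwasawa theory for branched towers}\label{iwasawa}
Let $R_{n}$ be the kernel of the $\Lambda$-linear surjection $F\to\Pic_{p}(X_{n})$ sending $v$ to the class of $(v,1)$.

\begin{lemma}\label{relations}
We have $R_{n}\subseteq R_{n-1}$ for $n\ge1$, and $R_{n}=\Delta F+\Phi_{n}R_{n-1}$ for $n>k$.
\end{lemma}
\begin{proof}
Put
$$a_{v,n}=\omega_{n\wedge k_{v}}\,v,\qquad b_{v,n}=\frac{\omega_{n}}{\omega_{n\wedge k_{v}}}\,L(v).$$
By the definition of $V_{X_{n}}$, the $a_{v,n}$ generate the kernel of $F\to\Div_{p}(X_{n})$. The edges leaving $(v,1)$ are the $(e,\sigma)$ with $o(e)=v$ and $\sigma\in\ker(\Gamma_{n}\to\Gamma_{n\wedge k_{v}})$. Such an edge contributes to $\mathcal{L}_{X_{n}}(v,1)$ the image of $v-\alpha(e)t(e)$ multiplied by $\sigma$, and the sum of these $\sigma$ is the image of $\omega_{n}/\omega_{n\wedge k_{v}}$ in $\Zp[\Gamma_{n}]$. So $b_{v,n}$ maps to $\mathcal{L}_{X_{n}}(v,1)$, and $R_{n}$ is generated by all the $a_{v,n}$ and $b_{v,n}$.

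In passing from $n-1$ to $n$, one of the two generators at $v$ is multiplied by $\Phi_{n}$ and the other is unchanged: the first is multiplied if $n\le k_{v}$, and the second if $n>k_{v}$. For $n>k$, the unchanged generator is $\Delta(v)$. Both claims follow.
\end{proof}

Put $M=F/\Delta F$. For $n\ge k$, the lemma gives $\Delta F\subseteq R_{n}$, and we put $J_{n}=R_{n}/\Delta F$. Then $M/J_{n}\simeq\Pic_{p}(X_{n})$, compatibly with the transition maps. The degree induces a surjection $\deg:M\to\Zp=\Lambda/T\Lambda$. It is $\Lambda$-linear and sends each $v$ to $1$, so it does not depend on $n$. With $M^{0}=\ker(\deg)$, we have
\begin{equation}\label{layers}
M^{0}/J_{n}\simeq\Pic^{0}_{p}(X_{n})\quad(n\ge k),\qquad J_{n}=\Phi_{n}J_{n-1}\quad(n>k).
\end{equation}

\begin{corollary}\label{limit}
We have $\Pic_{\Lambda}\simeq M$ and $\Pic^{0}_{\Lambda}\simeq M^{0}$.
\end{corollary}
\begin{proof}
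An element of $\varprojlim M/J_{n}$ is a decreasing sequence of closed cosets $x_{n}+J_{n}$. They have a common point because $M$ is compact, and only one because $J_{n}\subseteq\mathfrak{m}^{n-k}M$. The same argument applies to $M^{0}$.
\end{proof}

\subsection{The analogue of Iwasawa's formula}
The following computation is the heart of the proof.

\begin{proposition}\label{step}
For every $n>k$, we have $g(\pi_{n})\ne0$ and
$$\ord_{p}(\kappa(X_{n}))-\ord_{p}(\kappa(X_{n-1}))=\ord_{\pi_{n}}(g(\pi_{n})).$$
\end{proposition}
\begin{proof}
Write $\Phi=\Phi_{n}$ and $\pi=\pi_{n}$. On $M/M^{0}\simeq\Zp$, the element $\Phi$ acts as multiplication by $p$, which is injective with cokernel of order $p$. The snake lemma therefore gives
$$[M:\Phi M]=p\,[M^{0}:\Phi M^{0}].$$
These indices are finite, because $\Phi M^{0}$ contains $\Phi J_{n-1}=J_{n}$, which has finite index in $M^{0}$ by \eqref{kirchhoff} and \eqref{layers}. Now $M/\Phi M$ is the cokernel of $\Delta$ modulo $\Phi$, a square matrix over $\Zp[\zeta_{n}]$ with determinant $f(\pi)=\pi g(\pi)$. Since the residue field is $\mathbb{F}_{p}$, Lemma \ref{smith} shows that $g(\pi)\ne0$ and
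\begin{equation}\label{index}
[M^{0}:\Phi M^{0}]=p^{\ord_{\pi}(f(\pi))-1}=p^{\ord_{\pi}(g(\pi))}.
\end{equation}

Next, $\Phi$ is injective on $M$. Indeed, suppose that $\Phi x=\Delta y$ with $x,y\in F$. As $f(\pi)\neq0$, the map $\Delta$ is injective on $F/\Phi F$. So $y=\Phi z$ for some $z\in F$, and then $x=\Delta z$.

Multiplication by $\Phi$ thus preserves indices, and
$$[M^{0}:J_{n}]=[M^{0}:\Phi M^{0}]\,[\Phi M^{0}:\Phi J_{n-1}]=[M^{0}:\Phi M^{0}]\,[M^{0}:J_{n-1}].$$
By \eqref{kirchhoff}, \eqref{layers} and \eqref{index}, this is the required formula.
\end{proof}

In particular $g\ne0$, so $\mu(g)$ and $\lambda(g)$ are defined.

\begin{theorem}\label{growth}
Put $\mu=\mu(g)$ and $\lambda=\lambda(g)$, and let $n_{0}\ge0$ be the least integer with $p^{n_{0}}(p-1)>\lambda$. There is an integer $\nu$ such that
$$\ord_{p}(\kappa(X_{n}))=\mu p^{n}+\lambda n+\nu\quad\text{for all }n\ge n_{0}.$$
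\end{theorem}
\begin{proof}
Since $\omega_{k}$ divides $Tg$, we have $p^{k}=\lambda(\omega_{k})\le\lambda+1<p^{n_{0}+1}$, so $k\le n_{0}$. Let $n>n_{0}$. Then $\lambda<\ord_{\pi_{n}}(p)$, and evaluating \eqref{shape} at $\pi_{n}$ gives
$$\ord_{\pi_{n}}(g(\pi_{n}))=\mu(p^{n}-p^{n-1})+\lambda.$$
By Proposition \ref{step}, the integer $\ord_{p}(\kappa(X_{n}))-\mu p^{n}-\lambda n$ is unchanged when $n$ is replaced by $n-1$. It is therefore constant for $n\ge n_{0}$.
\end{proof}

\begin{remark}
The injection $M/J_{n-1}\to M/J_{n}$ induced by $\Phi_{n}$ sends a vertex of $X_{n-1}$ to the sum of the vertices above it, weighted by their ramification indices. It is thus the pull-back of divisor classes, which was studied for harmonic morphisms by Baker and Norine \cite[\S 4]{BN} and is also used in \cite{Ka26}. We did not need this interpretation.
\end{remark}

\subsection{The analogue of the main conjecture}
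It remains to recognize $\mu(g)$ and $\lambda(g)$ as the invariants of $\Pic^{0}_{\Lambda}$.

\begin{theorem}\label{mainconj}
The $\Lambda$-modules $\Pic_{\Lambda}$ and $\Pic^{0}_{\Lambda}$ are finitely generated and torsion, and
$$\cha_{\Lambda}(\Pic^{0}_{\Lambda})\cdot(T)=\cha_{\Lambda}(\Pic_{\Lambda})=(\det\Delta).$$
In particular, $\mu(\Pic^{0}_{\Lambda})=\mu(g)$ and $\lambda(\Pic^{0}_{\Lambda})=\lambda(g)$.
\end{theorem}
\begin{proof}
By Corollary \ref{limit}, the modules in question are $M=F/\Delta F$ and its submodule $M^{0}$. They are finitely generated since $\Lambda$ is noetherian, and they are killed by $f=Tg\ne0$ by Cramer's rule. Lemma \ref{smith}, applied over each $\Lambda_{\mathfrak{p}}$, gives $\cha_{\Lambda}(M)=(f)$. Since $M/M^{0}\simeq\Lambda/T\Lambda$, we get $\cha_{\Lambda}(M^{0})\cdot(T)=(f)$, and hence $\cha_{\Lambda}(M^{0})=(g)$.
\end{proof}

Theorems \ref{growth} and \ref{mainconj} together prove Theorems \ref{A} and \ref{B}.

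\section{Examples}\label{examples}
Since $n_{0}$ is explicit, the number of spanning trees of one layer determines $\nu$. We illustrate this with the three branched towers of \cite[\S 6]{GV24}.

\begin{enumerate}
\item Take $p=2$ and a single vertex $v$ with $k_{v}=2$, carrying two loops of voltages $\gamma^{3}$ and $\gamma^{5}$. Then $f=\omega_{2}$, so $\mu=0$, $\lambda=3$ and $n_{0}=2$. The graph $X_{2}$ is a $4$-cycle with doubled edges and has $2^{5}$ spanning trees. Hence
$$\ord_{2}(\kappa(X_{n}))=3n-1\quad(n\ge2).$$

\item Take $p=3$ and two vertices $v,w$ joined by an edge of trivial voltage, with a loop of voltage $\gamma$ at $v$ and a loop of voltage $\gamma^{11}$ at $w$. Let $k_{v}=\infty$ and $k_{w}=1$. Then $f=(3-\gamma-\gamma^{-1})\,\omega_{1}$, and the first factor is a unit. So $\mu=0$, $\lambda=2$ and $n_{0}=1$. The graph $X_{1}$ is the triangular prism, with $75$ spanning trees. Hence
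$$\ord_{3}(\kappa(X_{n}))=2n-1\quad(n\ge1).$$
The formula fails at $n=0$, where $p^{n}(p-1)=\lambda$. The strict inequality in Theorem \ref{A} therefore cannot be replaced by a weak one.

\item In the previous example, take three copies of the loop at $v$ and three copies of the edge joining $v$ to $w$. This multiplies $f$ by $3$, so $\mu=1$, $\lambda=2$ and $n_{0}=1$. From the value $\kappa(X_{1})=3^{4}\cdot7^{2}$ computed in \cite{GV24}, we get
$$\ord_{3}(\kappa(X_{n}))=3^{n}+2n-1\quad(n\ge1).$$
\end{enumerate}

\end{document}
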